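# SLE in multiply connected domains: a short proof by soft killing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aru and Bordereau proved that Lawler's SLE₄ measure in a finitely connected domain is an explicit mixture of level lines of the Gaussian free field (GFF), and hence has finite mass. We give a short proof that covers all positions of the endpoints at once: give the field a mass outside a simply connected tube, and send the mass to infinity. An independent argument proves finiteness for every $8/3\le\kappa\le4$.

## 1. Introduction

**Previous results.** Lawler [La09, La11] used conformal restriction to define an SLE$_\kappa$ measure $\nu_D$, $\kappa\le4$, in any finitely connected domain $D$. He proved that its mass is finite when $\kappa\le8/3$ or $D$ is an annulus, and conjectured that it is always finite.

The main theorem of Aru and Bordereau [AB, Theorems 2.6 and 2.12, with their corollaries] identifies $\nu_D$ at $\kappa=4$ as a mixture of level lines and shows that its mass is finite. To my knowledge, theirs is the only proof for arbitrary connectivity. Level lines in annuli are studied through explicit formulas in [HBB, IK, HLW].

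The proof in [AB] is an induction on the number of holes. It computes a Radon–Nikodym derivative for each value of the field on a crosscut, and then integrates over that value. The result is identified using operator identities for Poisson kernels and a Fredholm determinant formula, which must be extended to rough curves. Endpoints on different boundary components require a second computation.

**What is new.**

1. Section 3 proves the full main theorem (Theorem 1 below) without any of those steps. We use one change of measure. Unconditionally, it rescales independent one-dimensional Gaussians. Conditionally on the curve, its expectation is the Laplace transform of a Wick square. Comparing the two descriptions gives the theorem.
2. Section 4, which is not needed for Theorem 1, proves finiteness for $8/3\le\kappa\le4$ and arbitrary boundary endpoints. Neither [La11] nor [AB] covers the case of $8/3<\kappa<4$, at least three boundary components, and endpoints on different components.

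For endpoints on the same component and $8/3<\kappa\le4$, [AB] also gives a loop-soup description of $\nu_D$. We neither use nor reprove that description. Section 4 recovers its finiteness corollary.

**Sources of ideas.** The matching of SLE and GFF partition functions is due to Dubédat [D09]. Papon [P], following [BBC], weighted the GFF–SLE₄ coupling by a Wick square and applied Le Jan's formula to study massive SLE₄. Our addition is to place the mass away from the curve, centre it at the conditional mean of the field, and let it diverge.

In Section 4, lifting a homotopy class to the universal cover follows [La11] for annuli and [D15] for surfaces. The monotonicity argument is modelled on Lawler's shrinking domains, and the counting argument is that of Birman and Series [BS].

## 2. Setting and statements

Let $D$ be bounded by finitely many disjoint Jordan curves, smooth near two distinct boundary points $x,y$. All statements are conformally covariant, so we take $D$ to be a bounded circle domain with $x$ on the outer circle.

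A *curve* is a simple curve from $x$ to $y$ with interior in $D$, up to parametrisation. Inclusions such as $\eta\subset V$ ignore the endpoints.

A *tube* is a Jordan domain $V\subset D$ bounded by two arcs of $\partial D$, around $x$ and $y$, and two disjoint smooth crosscuts transversal to $\partial D$. For tubes, $U\Subset V$ means $\operatorname{dist}(U,D\setminus V)>0$. Every curve lies in one of a fixed countable family of tubes. Likewise, countably many $U\Subset V$ contain all the curves in $V$.

For an open set $O$, let $G_O$ be the Dirichlet Green function of $-\Delta$, and let $\Gamma_O$ be the centred GFF with covariance $G_O$. Write $(u,v)_\nabla=\int\nabla u\cdot\nabla v$.

Let $\mu_O$ be the Brownian loop measure in $O$, for Brownian motion with generator $\Delta$. Let $m_O(A,B)$ be the mass of loops meeting both $A$ and $B$.

### Lawler's measure

Put $h=(6-\kappa)/(2\kappa)$ and $c=(3\kappa-8)h$. For simply connected $V$, let $P_V$ be the law of chordal SLE$_\kappa$. Let $H_V$ be the boundary Poisson kernel between the endpoints, normalised to be $|x-y|^{-2}$ in the half-plane.

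Lawler's measure $\nu_D$ is the unique measure on curves such that, for every tube $V$,

$$
\nu_D(d\eta)=H_V^{\,h}\,e^{-\frac c2m_D(\eta,D\setminus V)}\,P_V(d\eta)\qquad\text{on }\{\eta\subset V\}.\tag{1}
$$

For $\kappa=4$ we have $h=1/4$ and $c=1$.

### Boundary values

Let $\lambda=\sqrt{\pi/8}$. For a curve $\eta$, let $s_\eta$ be the locally constant function on $D\setminus\eta$ equal to $-\lambda$ on the left of $\eta$ and $+\lambda$ on its right.

If $y$ is on an inner circle, $s_\eta$ is multivalued. It then lives on the cyclic cover that unrolls this circle, and it increases by $2\lambda$ from left to right across each lift of $\eta$. The values $\mp\lambda$ are taken beside the lift that starts at a fixed lift of $x$. On tubes we always use this branch. All our multivalued functions have the same monodromy, so their gradients and differences are single-valued.

Let $g_\eta$ be the harmonic function for which $g_\eta-s_\eta$ is bounded and vanishes on $\partial D\setminus\{x,y\}$. Set

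$$
\mathcal G=\{g_\eta:\eta\text{ a curve}\},\qquad \mathcal A_g=\{\eta:g_\eta=g\}.
$$

These are the functions $g_{\mathbf b}$ and events $\mathcal A_{\mathbf b}$ of [AB], in both of their cases. The regularised energy is

$$
\mathcal E(g)=\lim_{\varepsilon,\varepsilon'\to0}\Big(\int_{|z-x|>\varepsilon,\ |z-y|>\varepsilon'}|\nabla g|^2+\tfrac12\log(\varepsilon\varepsilon')\Big).
$$

For a tube $V$, let $g_V$ be the bounded harmonic function in $V$ with values $-\lambda$ on the left boundary and $+\lambda$ on the right. Then

$$
e^{-\mathcal E(g_V)/2}=H_V^{1/4}.\tag{2}
$$

Indeed, both sides have the same conformal covariance, and both equal $|x-y|^{-1/2}$ in the half-plane.

### Level lines

We use the Schramm–Sheffield coupling [SS, D09]. In a tube $V$, an SLE₄ curve $\eta$ can be coupled with $\Phi_V=g_V+\Gamma_V$ so that, given $\eta$, the field $\Phi_V-s_\eta$ has the law of $\Gamma_{V\setminus\eta}$.

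In this coupling the field determines the curve locally. For each $U\Subset V$ there is a measurable map $\Lambda_U$ such that $\Lambda_U(\Phi_V|_U)$ equals $\eta$ if $\eta\subset U$, and equals a cemetery symbol $\dagger$ otherwise.

For $g\in\mathcal G$, the level line $\eta$ of $\Phi=g+\Gamma_D$ is obtained by applying the same local rule to $\Phi$. This makes sense by local absolute continuity [ASW, Section 3]. Denote its law by $P_g$. If the curves in $V$ belong to $\mathcal A_g$, the level line has two standard properties.

- **Locality.** For $U\Subset V$, $\Lambda_U(\Phi|_U)$ equals $\eta$ if $\eta\subset U$, and $\dagger$ otherwise.
- **Markov property.** Given $\eta$, on the event $\{\eta\subset V\}$, the restriction of $\Phi-s_\eta$ to $D\setminus V$ has the law of the restriction of $\Gamma_{D\setminus\eta}$.

Both are part of the construction of $P_g$ in [AB]. For completeness, the appendix derives the second from the first.

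### Results

**Theorem 1 (Aru–Bordereau).** *Let $\kappa=4$. Whether or not $x$ and $y$ lie on the same boundary component,*

$$
\nu_D=\sum_{g\in\mathcal G}e^{-\mathcal E(g)/2}\,\mathbf 1_{\mathcal A_g}P_g.
$$

*Its total mass $\sum_g e^{-\mathcal E(g)/2}P_g(\mathcal A_g)$ is positive and finite.*

Give the universal cover $\tilde D$ the flat metric lifted from $D$. A homotopy class $\alpha$ of paths from $x$ to $y$ lifts to paths between two boundary points $\tilde x,\tilde y$. Let $H_\alpha$ be the boundary Poisson kernel of $\tilde D$ between these points. Call $\alpha$ *simple* if it contains a simple curve.

**Theorem 2.** *Let $8/3\le\kappa\le4$. Then $\nu_D(\alpha)\le H_\alpha^h$ for every $\alpha$, and $\sum_{\alpha\text{ simple}}H_\alpha^h<\infty$. In particular, $\nu_D$ is finite.*

Together with Lawler's result for $\kappa\le8/3$, this proves his conjecture for boundary endpoints.

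## 3. Proof of Theorem 1

We recall one classical formula [LJ]. Let $O$ be bounded, let $K\subset O$, and let $T(\ell)$ be the time that a loop $\ell$ spends in $K$. For an orthonormal basis $(\varphi_j)$ of $L^2(K)$, the Wick square

$$
\int_K:\!\Gamma_O^2\!:\ =\sum_j\big[(\Gamma_O,\varphi_j)^2-(\varphi_j,G_O\varphi_j)\big]
$$

converges in $L^2$ and does not depend on the basis. For $n\ge0$,

$$
\log\mathbb E\exp\Big(-\frac n2\int_K:\!\Gamma_O^2\!:\Big)=\frac12\sum_j\big(na_j-\log(1+na_j)\big)=\frac12\mu_O\big[e^{-nT}-1+nT\big],\tag{3}
$$

where the $a_j$ are the eigenvalues of the Hilbert–Schmidt operator $G_O$ on $L^2(K)$.

The first equality follows by using the eigenbasis. For the second, the Markov property of Brownian motion gives, for $k\ge2$,

$$
\mu_O[T^k]=(k-1)!\int_{K^k}G_O(z_1,z_2)\cdots G_O(z_k,z_1)=(k-1)!\sum_ja_j^k.
$$

So the two sides have the same convergent power series near $n=0$. Both are analytic for $n>0$, which proves (3).

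Now fix a tube $V$ and put $K=D\setminus V$. All curves in $V$ have the same function $s_\eta$ on $K$, and hence the same $g_\eta=g$. By (1), the mixture formula is equivalent to

$$
P_V(d\eta)=H_V^{-1/4}e^{-\mathcal E(g)/2}\,e^{\frac12m_D(\eta,K)}\,P_g(d\eta)\qquad\text{on }\{\eta\subset V\},\tag{4}
$$

for every such $V$. Let $\Phi=g+\Gamma_D$ have law $\mathbb P$ and level line $\eta$.

### Step 1. The energy

Let $f$ equal $g_V$ on $V$, and the common value of $s_\eta$ on $K$. Put $u=g-f$.

The jumps at $x$ and $y$ cancel, so $u$ extends harmonically across $\partial D$ near these points. It is continuous, has finite energy, and vanishes on $\partial D$. Thus $u\in H_0^1(D)$, and $u$ is harmonic in $V$.

Green's formula gives $(g,u)_\nabla=0$, since the $\varepsilon$-arcs around $x$ and $y$ contribute $O(\varepsilon)$. Hence $\mathcal E(g_V)=\mathcal E(f)=\mathcal E(g)+\|u\|_\nabla^2$. By (2),

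$$
e^{\|u\|_\nabla^2/2}=H_V^{-1/4}e^{-\mathcal E(g)/2}.\tag{5}
$$

### Step 2. The change of measure

Let $(\varphi_j)$ be an orthonormal eigenbasis of $G_D$ on $L^2(K)$, with eigenvalues $a_j>0$. The functions $e_j=a_j^{-1/2}G_D\varphi_j$ satisfy

$$
(v,e_j)_\nabla=a_j^{-1/2}\int_Kv\varphi_j\qquad\text{for }v\in H_0^1(D).
$$

They are therefore orthonormal in $H_0^1(D)$, with orthogonal complement $\{v:v=0\text{ a.e. on }K\}=H_0^1(V)$. Since $u$ is harmonic in $V$, we can write $u=\sum_ju_je_j$. Consequently

$$
\Phi-f=\Gamma_V+\xi,\qquad \xi=\sum_jX_je_j,\qquad X_j=a_j^{-1/2}(\Phi-f,\varphi_j).
$$

The $X_j$ are independent $N(u_j,1)$ variables, independent of $\Gamma_V$.

We penalise $\Phi$ for differing from $f$ on $K$ by setting

$$
W_n=\exp\Big(-\frac n2\sum_ja_j(X_j^2-1)\Big),\qquad d\mathbb P_n=\frac{W_n}{\mathbb EW_n}\,d\mathbb P.
$$

If $X\sim N(b,1)$, the weight $e^{-tX^2/2}$ has mean $(1+t)^{-1/2}e^{-tb^2/(2+2t)}$, and it changes the law of $X$ to $N\big(\frac b{1+t},\frac1{1+t}\big)$. Since $\sum a_j^2<\infty$, the partial products defining $W_n$ converge almost surely and are bounded in $L^2$. We may thus apply this fact to each factor.

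Under $\mathbb P_n$, the field $\Gamma_V$ keeps its law, all the variables remain independent, and

$$
X_j\sim N\Big(\frac{u_j}{1+na_j},\frac1{1+na_j}\Big).\tag{6}
$$

Using (3), we also get

$$
\log\mathbb EW_n=\frac12\mu_D\big[e^{-nT}-1+nT\big]-\frac12\sum_j\frac{na_j}{1+na_j}u_j^2.\tag{7}
$$

### Step 3. The law of the curve under $\mathbb P_n$

Under $\mathbb P$, condition on $\eta$, and suppose $\eta\subset V$. By the Markov property, $\Phi-f$ is distributed on $K$ as the *centred* field $\Gamma_{D\setminus\eta}$. The sum in $W_n$ is therefore the Wick square of that field minus the constant

$$
\sum_j\big(\varphi_j,(G_D-G_{D\setminus\eta})\varphi_j\big)=\int_K(G_D-G_{D\setminus\eta})(z,z)\,dz=\mu_D[T;\ \ell\cap\eta\ne\emptyset].
$$

The first equality is the trace formula for a positive operator with a bounded continuous kernel; the kernel is bounded because $\operatorname{dist}(\eta,K)>0$. The second follows from the definition of $\mu_D$. Formula (3) now gives

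$$
\log\mathbb E[W_n\mid\eta]=\frac12\mu_{D\setminus\eta}\big[e^{-nT}-1+nT\big]+\frac n2\mu_D[T;\ \ell\cap\eta\neq\emptyset].
$$

Subtract (7). The loops that avoid $\eta$ cancel, and so do the terms linear in $T$. On $\{\eta\subset V\}$ we obtain

$$
\mathbb P_n(d\eta)=\exp\Big(\frac12\mu_D\big[1-e^{-nT};\ \ell\cap\eta\ne\emptyset\big]+\frac12\sum_j\frac{na_j}{1+na_j}u_j^2\Big)P_g(d\eta).\tag{8}
$$

Almost every loop that meets $K$ spends positive time there, because $V$ is bounded in $D$ by smooth crosscuts. So, as $n\to\infty$, the density in (8) increases to

$$
\exp\big(\tfrac12m_D(\eta,K)+\tfrac12\|u\|_\nabla^2\big).
$$

By (5), this is exactly the density in (4).

### Step 4. The limit is SLE₄ in $V$

Fix $U\Subset V$. Choose a smooth function $\chi$ equal to $1$ near $\overline U$ and to $0$ near $\overline K$.

Since $\chi^2e_j\in H_0^1(V)$, we have $(e_j,\chi^2e_j)_\nabla=0$. Equivalently, $\|\chi e_j\|_\nabla^2=\int e_j^2|\nabla\chi|^2$. Therefore

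$$
\sum_j\|\chi e_j\|_\nabla^2=\int_V(G_D-G_V)(z,z)\,|\nabla\chi(z)|^2\,dz<\infty,
$$

because $(G_D-G_V)(z,z)\le\sup_{w\in K}G_D(w,z)$ is bounded away from $K$.

Multiplication by $\chi$ is bounded on $H_0^1(D)$. So (6) and dominated convergence give

$$
\mathbb E_n\|\chi\xi\|_\nabla^2=\sum_j\frac{\|\chi e_j\|_\nabla^2}{1+na_j}+\Big\|\chi\sum_j\frac{u_je_j}{1+na_j}\Big\|_\nabla^2\longrightarrow0.
$$

On $U$ we have $\Phi=g_V+\Gamma_V+\chi\xi$, with $\xi$ independent of $\Gamma_V$. By the Cameron–Martin theorem, adding $v\in H_0^1(V)$ to $\Gamma_V$ changes its law by at most $\|v\|_\nabla$ in total variation. Hence the law of $\Phi|_U$ under $\mathbb P_n$ converges in total variation to that of $\Phi_V|_U$.

By locality, $\mathbb P_n(\eta\in B)\to P_V(B)$ for every Borel set $B$ of curves in $U$. Monotone convergence in (8) now proves (4) on $\{\eta\subset U\}$, and hence on $\{\eta\subset V\}$. This proves the mixture formula.

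### Step 5. The total mass

Positivity follows from (4). For finiteness, fix $g_0\in\mathcal G$.

For $g\in\mathcal G$, the difference $v=g-g_0$ is harmonic, vanishes on the outer circle, and equals a constant in $2\lambda\mathbb Z$ on each other circle. These differences lie in a lattice in a finite-dimensional space on which $\|\cdot\|_\nabla$ is a norm. Since

$$
\mathcal E(g_0+v)=\mathcal E(g_0)+2(g_0,v)_\nabla+\|v\|_\nabla^2,
$$

the series $\sum_ge^{-\mathcal E(g)/2}$ is a convergent Gaussian sum. ∎

## 4. Proof of Theorem 2

Here $c\ge0$ and $h>0$. We use the restriction formula in simply connected domains ([LSW], [La09, Proposition 2.1]). If $O'\subset O$ are simply connected and agree near the endpoints, then

$$
\mathbf 1_{\gamma\subset O'}\,e^{\frac c2m_O(\gamma,O\setminus O')}P_O(d\gamma)=q(O,O')^h\,P_{O'}(d\gamma).\tag{9}
$$

Here $q(O,O')$ is the probability that a Brownian excursion in $O$ between the endpoints stays in $O'$. It equals $H_{O'}/H_O$ when the endpoints are smooth.

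The loop measure $\tilde\mu$ of $\tilde D$ depends only on the conformal structure [D09, Section 2]. Contractible Brownian bridges in $D$ lift to Brownian bridges in $\tilde D$. So projection preserves the mass of any set of loops on which it is injective.

### Step 1. Lifting a homotopy class

Fix $\alpha$. Let $\gamma$ be SLE$_\kappa$ in $\tilde D$ from $\tilde x$ to $\tilde y$, parametrised by capacity in a half-plane chart. Its *translates* are the curves $\sigma\gamma$, where $\sigma\ne\mathrm{id}$ is a deck transformation. The projection $\eta$ of $\gamma$ is simple exactly on the event $S$ that $\gamma$ avoids its translates.

For a loop in $\tilde D$, let $\tau$ be the first time that $\gamma$ meets it. Let $\tau'$ be the first time that a translate meets it. Let $\mathcal L$ be the set of loops with $\tau'<\tau<\infty$.

On $S$, the loops with $\tau=\tau'<\infty$ have zero mass. Indeed, such a loop has an arc, with rational end times, that already determines the point $\gamma(\tau)$, while the complementary arc visits a translate of this point. Given the first arc, the second is a Brownian bridge, and countable sets are polar.

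Suppose that $\eta$ lies in a tube $V$, with lift $\tilde V\supset\gamma$. Consider the loops that leave $\tilde V$ and satisfy $\tau<\tau'$. No two of them are translates of each other, and their projections meet both $\eta$ and $D\setminus V$. Therefore

$$
m_{\tilde D}(\gamma,\tilde D\setminus\tilde V)\le m_D(\eta,D\setminus V)+\tilde\mu(\mathcal L).
$$

Combine this with (1) and with (9) for $\tilde V\subset\tilde D$. Covering the curves of $\alpha$ by countably many tubes gives

$$
\nu_D(\alpha)\le H_\alpha^h\;\mathbb E\big[\mathbf 1_S\,e^{\frac c2\tilde\mu(\mathcal L)}\big].\tag{10}
$$

### Step 2. The expectation in (10) is at most 1

Fix times $0=t_0<\dots<t_M$. Let $\mathcal L_j$ be the set of loops with $\tau'\le t_i<\tau<\infty$ for some $i\le j$. Put

$$
J_j=\bigcup_{\sigma\ne\mathrm{id}}\sigma\gamma(0,t_j],\qquad Y_j=\mathbf 1_{\{\gamma\cap J_j=\emptyset\}}\,e^{\frac c2\tilde\mu(\mathcal L_j)}.
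$$

Then $Y_0=1$. We claim that $\mathbb EY_j\le\mathbb EY_{j-1}$.

Condition on $\gamma[0,t_j]$. If it meets $J_j$, then $Y_j=0$. Otherwise, put $O=\tilde D\setminus\gamma[0,t_j]$ and let $k\in\{j-1,j\}$. The domain $O\setminus J_k$ is $\tilde D$ minus a locally finite family of disjoint slits. It is thus simply connected, and it agrees with $O$ near $\gamma(t_j)$ and $\tilde y$.

The loops of $\mathcal L_k$ with $\tau\le t_j$ are determined by $\gamma[0,t_j]$, and they are the same for both values of $k$. The remaining loops of $\mathcal L_k$ are exactly the loops in $O$ that meet both $J_k$ and the rest of $\gamma$. The domain Markov property and (9) give

$$
\mathbb E\big[Y_k\mid\gamma[0,t_j]\big]=C\;q(O,O\setminus J_k)^h,
$$

with the same factor $C$ for both $k$. Since $J_{j-1}\subset J_j$, the claim follows.

Hence $\mathbb E\big[\mathbf 1_Se^{\frac c2\tilde\mu(\mathcal L_M)}\big]\le\mathbb EY_M\le1$. As the set of times increases to all nonnegative dyadic numbers, $\mathcal L_M$ increases to $\mathcal L$. Monotone convergence and (10) give $\nu_D(\alpha)\le H_\alpha^h$.

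### Step 3. Summing over simple classes

Cut $D$ into a disc $Q$ along $N$ smooth crosscuts whose closures are disjoint and avoid $x,y$. Each cut gives two *sides* of $Q$.

In each simple class $\alpha$, choose a smooth simple curve transversal to the cuts, with the least possible number $k(\alpha)$ of crossings. It splits into $k(\alpha)+1$ disjoint chords of $Q$. No chord has both ends on the same side, since an innermost such chord could be pushed across the cut.

*There are polynomially many classes.* Record the number of chords joining each pair among the $2N$ sides and the points $x,y$. Because the chords are disjoint, these numbers determine their order along each side. They therefore determine the gluing across the cuts, and hence $\alpha$. So at most $(k+2)^{(2N+2)^2}$ simple classes have $k(\alpha)=k$.

*The kernels decay exponentially.* The cover $\tilde D$ is a tree of copies of $Q$, and the lift of our curve never backtracks in this tree. So $k=k(\alpha)$ nested lifted cuts $\delta_1,\dots,\delta_k$, numbered from $\tilde y$, separate $\tilde y$ from $\tilde x$.

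Let $p$ be the Poisson kernel of $\tilde D$ with pole $\tilde y$. It is at most the lift of the Poisson kernel of $D$ with pole $y$. Hence $p\le C$ on all lifted cuts, with $C$ independent of $\alpha$.

Brownian motion started on a lifted cut reaches a different lifted cut before the boundary with probability at most some $\theta<1$. This follows from deck invariance and compactness, as the probability tends to $0$ at the ends of each cut. The strong Markov property gives

$$
\sup_{\delta_{i+1}}p\le\theta\sup_{\delta_i}p.
$$

For $k\ge1$, it follows that $p\le C\theta^{k-1}$ on a neighbourhood of $\tilde x$ of fixed radius. Since $p$ is harmonic and vanishes on the boundary, its normal derivative at $\tilde x$ gives $H_\alpha\le C'\theta^k$. Thus

$$
\sum_{\alpha\text{ simple}}H_\alpha^h\le C''\sum_{k\ge0}(k+2)^{(2N+2)^2}\theta^{hk}<\infty.\qquad∎
$$

## Appendix. The Markov property from locality

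This is a standard property of level lines. We include a proof so that no statement of [AB] is assumed.

Keep the notation $K,f,\xi,e_j,U,\chi$ of Section 3; these definitions did not use the Markov property. Work under $\mathbb P$ on $\{\eta\subset U\}$. Fix $\rho\in L^2(K)$, and put

$$
Y=(\Phi-f,\rho),\qquad v=G_{D\setminus\eta}\rho.
$$

We must show that, given $\eta$, the variable $Y$ is $N(0,(v,\rho))$.

Let $\rho_1=-2\nabla\chi\cdot\nabla v-v\Delta\chi$, which equals $-\Delta(\chi v)$ off $\eta$. Let $Y_1=(\Phi-s_\eta,\rho_1)$. This pairing is defined pathwise, since $\rho_1$ is smooth on $\overline D$ and the fields lie in $H^{-1/4}(D)$.

*Inside the tube.* Choose a smooth $\chi'$ equal to $1$ near $\operatorname{supp}\chi$ and to $0$ near $\overline K$. Near $\operatorname{supp}\chi$ we have $\Phi=g_V+\Gamma_V+\chi'\xi$. Given $\xi$, the law of this last field is that of $\Phi_V$ with the Cameron–Martin weight for $\chi'\xi$.

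Conditionally on $\eta$ in the Schramm–Sheffield coupling, this weight shifts $\Gamma_{V\setminus\eta}$ by the projection of $\chi'\xi$ onto $H_0^1(V\setminus\eta)$. The function $\chi v$ belongs to that space and is orthogonal to every $e_j$. Hence

$$
\mathbb E[Y_1\mid\eta,\xi]=(\chi'\xi,\chi v)_\nabla=0.
$$

Since $Y$ is a function of $\xi$, we get $\mathbb E[Y_1e^{itY}\mid\eta]=0$.

*Away from the curve.* We have $\rho-\rho_1=-\Delta((1-\chi)v)$. The function $g-s_\eta$ is harmonic off $\eta$ and vanishes on $\partial D\setminus\{x,y\}$. Green's formula therefore gives

$$
Y-Y_1=(\Gamma_D,(1-\chi)v)_\nabla.
$$

Write $\Gamma_D=\Gamma_{D\setminus\overline U}+R$, with independent summands. By locality, $R$ determines the event $\{\eta\subset U\}$, and on this event it determines $\eta$.

Since $(1-\chi)v\in H_0^1(D\setminus\overline U)$, given $R$ the variable $Y-Y_1$ is centred and jointly Gaussian with $Y$. Their covariance is $((1-\chi)v,\rho)=(v,\rho)$. Gaussian integration by parts, together with the first part, yields

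$$
\mathbb E[Ye^{itY}\mid\eta]=it\,(v,\rho)\,\mathbb E[e^{itY}\mid\eta].
$$

Solving this differential equation in $t$ gives $\mathbb E[e^{itY}\mid\eta]=e^{-t^2(v,\rho)/2}$. ∎
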